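\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\HH}{{H\!H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[Hochschild cycles and the Jacobian ring]{Hochschild cycles and the Jacobian ring\\ of a Fano hypersurface}
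\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Huybrechts and Rennemo proved that the Jacobian ring of a smooth hypersurface $X\subset\PP^{n+1}$ of degree $d\leq(n+2)/2$ surjects onto the Hochschild cohomology $\HH^*(\ka_X,(1))$ of Kuznetsov's category with its degree shift functor, and that the two rings agree if $d$ divides $n+2$. We give a short and elementary proof, which yields an isomorphism for all $d\leq n+1$. The kernels of the powers of the degree shift functor are finite bar complexes, and the relations in $\HH^*(\ka_X,(1))$ are read off from them as Jacobian determinants. Neither Hodge theory, nor the Calabi--Yau property, nor matrix factorizations are used.
\end{abstract}

\maketitle

Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\leq n+1$ with equation $f$, over a field $k$ of characteristic zero. The twist by $\ko_X(1)$ induces an endofunctor $(1)$, the degree shift, of Kuznetsov's category $\ka_X\subset\Db(X)$. In \cite{HR}, Huybrechts and Rennemo consider the graded ring $\HH^*(\ka_X,(1))$ generated by the morphisms $\id\to(1)$ of Fourier--Mukai kernels and compare it to the Jacobian ring $J(X)=k[x_0,\ldots,x_{n+1}]/(\partial_if)$. Their main theorem \cite[Thm.\ 1.1]{HR} provides a natural surjection $J(X)\twoheadrightarrow\HH^*(\ka_X,(1))$ for $d\leq(n+2)/2$, which is bijective if moreover $d\mid(n+2)$.

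The purpose of this note is to prove that theorem by a direct computation. The two numerical conditions play no role in it, so we obtain the following (see Corollary \ref{cor:main}).

\begin{thm}\label{thm:main}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\leq n+1$. Sending a linear form to the morphism $\id\to(1)$ it induces defines an isomorphism of graded rings
$$\pi\colon J(X)\xrightarrow{\ \sim\ }\HH^*(\ka_X,(1)).$$
\end{thm}

Apart from the formalism of Fourier--Mukai kernels and mutations, the proof needs the cohomology of the line bundles $\ko_X(i)$, duality for the diagonal embedding, and the bar resolution of an algebra. No result of \cite{HR} is assumed. Before starting, we review the known proofs and describe ours.

\subsection{The existing proofs}
To see that the $\partial_if$ vanish in $\HH^*(\ka_X,(1))$, Huybrechts and Rennemo lift Kuznetsov's isomorphism $(d)\cong[2]$ to kernels and express it through the Atiyah class. To exclude further relations, they use the Calabi--Yau property of $\ka_X$, the Gorenstein property of $J(X)$ and, except for cubic fourfolds, Griffiths' description of the variation of Hodge structure, transported to Hochschild (co)homology. Surjectivity for cubics takes a separate computation, which is written out for $n=4$. With similar tools, Pirozhkov \cite{Pir} determined the relations of degree $d$ for all Fano hypersurfaces with $d>3$, or with $d=3$ and $n>3$.

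A second route passes through graded matrix factorizations. Ballard, Favero, and Katzarkov develop a theory of kernels for these dg-categories, compute their extended Hochschild cohomology \cite[Thm.\ 5.39]{BFK}, and lift Orlov's equivalence with $\ka_X$, together with the degree shift, to the dg-level \cite[Thm.\ 6.13]{BFK}. Lin and Zhang \cite{LZ} and Lin, Rennemo, and Zhang \cite{LRZ} recover the Jacobian ring in this way. Over $\mathbb{C}$, this route also covers the whole range $d\leq n+1$. What is new here is therefore the proof rather than the statement.

\subsection{Bar complexes}
The $\ell$-th power of the degree shift is a line bundle twist followed by the mutations through $m=\ell+n+2-d$ consecutive line bundles. For $\ell>0$ these no longer form an exceptional collection. Nevertheless, the kernel of the composition is a finite bar complex, made from the coordinate ring $A$ of $X$. As a consequence, the elements of $A_\ell$ that vanish in $\HH^*(\ka_X,(1))$ are the images of certain Hochschild cycles, and we show that, up to a non-zero factor, the map in question is
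$$\sum a_0\otimes\cdots\otimes a_n\longmapsto\sum\det\frac{\partial(f,a_0,\ldots,a_n)}{\partial(x_0,\ldots,x_{n+1})}.$$
Every such determinant lies in the Jacobian ideal, and antisymmetrizing all variables except $x_i$ produces $\partial_if$. So one formula gives both the existence and the injectivity of $\pi$.

Several ingredients are borrowed. The description of the degree shift and its powers by mutations is due to Kuznetsov \cite{KuzV14,KuzCY}, who relates the first $d$ powers to Beilinson's resolution, see also \cite{CK} and \cite[Sec.\ 3]{Pir}. For $\ell=0,1$ the convolutions below appear in \cite{HR}, as does the degree count that proves surjectivity for $d\geq4$. For $\ell=0$, the complex and the exact sequence of Section \ref{sec:cycles} are those of Kuznetsov's normal Hochschild cohomology \cite{KuzHeight}, which is applied to hypersurfaces in \cite{LZ2}. The map from Hochschild chains to differential forms is classical \cite[Sec.\ 1.3]{Loday}. Our contribution is to use these complexes beyond the exceptional range and to evaluate their cycles by the formula above.

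\section{The degree shift functor and the bar complex}
We begin with the definition of $\HH^*(\ka_X,(1))$, following \cite{HR}. We then represent the kernel of every power of the degree shift functor by an explicit complex.

\subsection{}\label{sec:notation}
For $d=1$ both $\ka_X$ and $J(X)$ are zero, so from now on $2\leq d\leq n+1$. Put
$$A\coloneqq k[x_0,\ldots,x_{n+1}]/(f),\qquad r\coloneqq n+2-d,\qquad\sigma\coloneqq(n+2)(d-2).$$
Then $\omega_X\cong\ko(-r)$ and
\begin{equation}\label{eqn:coh}
H^0(X,\ko(i))=A_i,\qquad H^{>0}(X,\ko(i))=0\qquad\text{for }i>-r.
\end{equation}
By Euler's formula, $J(X)=A/(\partial_if)$. As $X$ is smooth, the $\partial_if$ form a regular sequence in the polynomial ring. In particular, they are linearly independent and $J_\ell(X)=0$ for $\ell>\sigma$.

By (\ref{eqn:coh}), the collection $\ko,\ldots,\ko(r-1)$ is exceptional, and $\ka_X\subset\Db(X)$ is its right orthogonal. All functors are derived. We write $\ko(i,j)\coloneqq\ko(i)\boxtimes\ko(j)$ and $\Phi_P(E)\coloneqq p_{2*}(p_1^*E\otimes P)$. Convolution of kernels, and of morphisms between them, is denoted by $*$, with the convention $\Phi_{P*Q}\cong\Phi_Q\circ\Phi_P$. Thus $\ko_\Delta(\ell)*P\cong P\otimes\ko(\ell,0)$.

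Let $\kb\coloneqq\ka_X(1-r)\boxtimes\ka_X\subset\Db(X\times X)$ be the right orthogonal of all objects
\begin{equation}\label{eqn:orth}
\ko(-i)\boxtimes E\quad\text{and}\quad E\boxtimes\ko(i),\qquad 0\leq i<r,\quad E\in\Db(X).
\end{equation}
By adjunction, $P\in\kb$ if and only if $\Phi_P$ annihilates $\ko,\ldots,\ko(r-1)$ and takes values in $\ka_X$. In particular, $\kb$ is closed under convolution. Its inclusion has a left adjoint $j^*$, see \cite{KuzBas}, and a morphism $F\to P$ with $P\in\kb$ is the adjunction map $F\to j^*F$ precisely when its cone is left orthogonal to $\kb$. Consider the adjunction maps
$$u_0\colon\ko_\Delta\to P_0\coloneqq j^*\ko_\Delta\quad\text{and}\quad u_1\colon\ko_\Delta(1)\to P_1\coloneqq j^*(\ko_\Delta(1)).$$
On $\ka_X$, the kernel $P_0$ induces the identity and $P_1$ induces the \emph{degree shift functor} $(1)$. For $\ell\geq1$ let
$$u_\ell\coloneqq u_1^{*\ell}\colon\ko_\Delta(\ell)\to P_\ell\coloneqq P_1^{*\ell}.$$

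\subsection{}
The spaces $L_\ell\coloneqq\Hom(P_0,P_\ell)$, $\ell\geq0$, form a graded algebra, in which the product of $\alpha\in L_\ell$ and $\beta\in L_{\ell'}$ is
$$P_0\xrightarrow{\ \alpha\ }P_\ell\xrightarrow{\ \id*u_0\ }P_\ell*P_0\xrightarrow{\ \id*\beta\ }P_\ell*P_{\ell'}\cong P_{\ell+\ell'}.$$

\begin{definition}[\cite{HR}]
Let $L(X)$ be the quotient of $\bigoplus L_\ell$ by its part of degree $>\sigma$. Then $\HH^*(\ka_X,(1))$ is the subalgebra of $L(X)$ generated by the elements of degree one.
\end{definition}

Since $P_\ell\in\kb$, the map $\alpha\mapsto\alpha u_0$ identifies $L_\ell$ with $\Hom(\ko_\Delta,P_\ell)$, and it turns the product of $\alpha$ and $\beta$ into the convolution $(\alpha u_0)*(\beta u_0)$. Using this identification, define
$$\rho_\ell\colon A_\ell=\Hom(\ko_\Delta,\ko_\Delta(\ell))\to L_\ell,\qquad g\mapsto u_\ell\circ g.$$
As $(u_\ell\circ g)*(u_{\ell'}\circ g')=u_{\ell+\ell'}\circ(gg')$, these maps form a homomorphism of graded algebras $\rho\colon A\to\bigoplus L_\ell$. In degree one it is $g\mapsto j^*g$, so it is the natural map considered in \cite{HR}. We have to find the kernel of $\rho$ and the image of $\rho_1$.

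\subsection{}
Consider the complexes $M_i\coloneqq[\ko(-i,i)\to\ko_\Delta]$ in degrees $-1$ and $0$, given by restriction to the diagonal. The functor $\Phi_{M_i}$ is the left mutation through $\ko(i)$. The inclusions $\ko_\Delta\to M_i$ are compatible with the evident isomorphisms
\begin{equation}\label{eqn:commute}
M_i*\ko_\Delta(1)\cong\ko_\Delta(1)*M_{i+1}.
\end{equation}

For $m\geq1$ let $K^m$ be the complex on $X\times X$ whose term in degree $-p\leq0$ is
$$K^m_p\coloneqq\bigoplus_{m>i_0>\cdots>i_p\geq0}\ko(-i_0)\boxtimes\bigl(A_{i_0-i_1}\otimes\cdots\otimes A_{i_{p-1}-i_p}\otimes\ko(i_p)\bigr),$$
with the bar differential
\begin{equation}\label{eqn:bar}
b(s_0\otimes\cdots\otimes s_{p+1})=\sum_{\nu=0}^p(-1)^\nu s_0\otimes\cdots\otimes s_\nu s_{\nu+1}\otimes\cdots\otimes s_{p+1}.
\end{equation}
Here the $\nu$-th term is placed in the summand obtained by omitting $i_\nu$. For $p=0$ the same formula defines an augmentation $\varepsilon\colon K^m\to\ko_\Delta$.

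\begin{lem}\label{lem:bar}
There is an isomorphism, compatible with the natural maps from $\ko_\Delta$,
$$M_{m-1}*\cdots*M_0\cong\bigl[K^m_{m-1}\to\cdots\to K^m_0\xrightarrow{\ \varepsilon\ }\ko_\Delta\bigr].$$
\end{lem}

\begin{proof}
The left hand side is the direct image of a tensor product of $m$ two-term complexes on $X^{m+1}$. The tensor product need not be derived, as the partial diagonals meet transversally. Choosing the term $\ko(-i,i)$ for $i=i_0,\ldots,i_p$ and the term $\ko_\Delta$ for all other $i$ gives the line bundle
$$\ko(-i_0)\boxtimes\ko(i_0-i_1)\boxtimes\cdots\boxtimes\ko(i_{p-1}-i_p)\boxtimes\ko(i_p)$$
on a partial diagonal $X^{p+2}\subset X^{m+1}$. Its inner factors have no higher cohomology by (\ref{eqn:coh}). So the direct image is computed term by term, which gives $K^m_p$, and $\ko_\Delta$ for the empty choice. The differential of $M_{i_\nu}$ multiplies two neighbouring factors and carries the Koszul sign $(-1)^\nu$.
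\end{proof}

\begin{prop}\label{prop:triangle}
For every $\ell\geq0$ there is an exact triangle
$$K^{\ell+r}\otimes\ko(\ell,0)\xrightarrow{\ \varepsilon\ }\ko_\Delta(\ell)\xrightarrow{\ u_\ell\ }P_\ell.$$
\end{prop}

\begin{proof}
Put $Q_\ell\coloneqq\ko_\Delta(\ell)*M_{\ell+r-1}*\cdots*M_0$. By Lemma \ref{lem:bar}, we need an isomorphism $Q_\ell\cong P_\ell$ compatible with the maps from $\ko_\Delta(\ell)$. With $T\coloneqq\ko_\Delta(1)*M_0$, formula (\ref{eqn:commute}) gives $Q_{\ell+1}\cong Q_\ell*T$.

The functor $\Phi_{Q_0}$ is the left mutation through the exceptional collection $\ko,\ldots,\ko(r-1)$, so it annihilates this collection and takes values in $\ka_X$. The convolution $Q_\ell$ ends with $Q_0$ by definition, and it begins with $Q_0$ because $Q_\ell\cong Q_0*T^{*\ell}$. Hence $Q_\ell\in\kb$.

Let $\ell\leq1$. The cone of $\ko_\Delta(\ell)\to Q_\ell$ is built from line bundles $\ko(\ell-i_0,i_p)$ with $\ell+r>i_0\geq i_p\geq0$. Either $i_p<r$, or $\ell=1$ and the bundle is $\ko(1-r,r)$. In both cases it is of the form (\ref{eqn:orth}). Thus $\ko_\Delta(\ell)\to Q_\ell$ is the adjunction map $u_\ell$.

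Finally, for $P\in\kb$ and $0\leq i<r$, orthogonality to all $E\boxtimes\ko(i)$ shows
$$P*\ko(-i,i)\cong p_{1*}(P\otimes\ko(0,-i))\boxtimes\ko(i)=0.$$
So $P\to P*M_i$, and therefore $P\to P*Q_0$, is an isomorphism. Taking $P=Q_\ell$, we find
$$Q_{\ell+1}\cong Q_\ell*T\xrightarrow{\ \sim\ }Q_\ell*Q_0*T\cong Q_\ell*Q_1.$$
This respects the maps from $\ko_\Delta(\ell+1)$, because those maps and the middle arrow are all induced by the inclusions $\ko_\Delta\to M_i$. The assertion follows by induction.
\end{proof}

\section{Hochschild cycles and the Jacobian ideal}
In this section the triangle of Proposition \ref{prop:triangle} is restricted to the diagonal. This describes the kernel and the cokernel of $\rho_\ell$ by Hochschild cycles, which we evaluate as differential forms on the cone over $X$. Throughout, $m\coloneqq\ell+r$.

\subsection{}\label{sec:cycles}
Duality for the diagonal embedding says that the right adjoint of $\Delta_*$ is $F\mapsto\Delta^*F\otimes\omega_X^{-1}[-n]$, see \cite[Sec.\ 3.4]{HuyFM}. Hence, functorially in $F\in\Db(X\times X)$,
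\begin{equation}\label{eqn:duality}
\Ext^{n-p}(\ko_\Delta,F\otimes\ko(\ell,0))\cong H^{-p}(X,\Delta^*F\otimes\ko(m)).
\end{equation}
The terms of $\Delta^*K^m\otimes\ko(m)$ are sums of line bundles $\ko(m-i_0+i_p)$ of positive degree. By (\ref{eqn:coh}), the right hand side of (\ref{eqn:duality}) for $F=K^m$ is therefore the homology $H_p(C^m)$ of the complex of global sections
$$C^m_p=\bigoplus_{m>i_0>\cdots>i_p\geq0}A_{m-i_0+i_p}\otimes A_{i_0-i_1}\otimes\cdots\otimes A_{i_{p-1}-i_p}.$$
Its differential is the Hochschild differential, which sends $a_0\otimes\cdots\otimes a_p$ to
\begin{equation}\label{eqn:hoch}
\sum_{\nu=0}^{p-1}(-1)^\nu a_0\otimes\cdots\otimes a_\nu a_{\nu+1}\otimes\cdots\otimes a_p+(-1)^pa_pa_0\otimes a_1\otimes\cdots\otimes a_{p-1},
\end{equation}
the $\nu$-th term again lying in the summand without $i_\nu$. Note that $C^m_p=0$ for $p\geq m$ and that $C^m_{m-1}=A_1^{\otimes m}$.

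Applying $\Hom(\ko_\Delta,-)$ to Proposition \ref{prop:triangle} now gives the exact sequence
\begin{equation}\label{eqn:les}
H_n(C^m)\xrightarrow{\ \varepsilon_n\ }A_\ell\xrightarrow{\ \rho_\ell\ }L_\ell\longrightarrow H_{n-1}(C^m)\xrightarrow{\ \varepsilon_{n-1}\ }\Ext^1(\ko_\Delta,\ko_\Delta(\ell)),
\end{equation}
where $\varepsilon_p\colon H_p(C^m)\to\Ext^{n-p}(\ko_\Delta,\ko_\Delta(\ell))$ denotes the map induced by $\varepsilon$.

\subsection{}
For a commutative $k$-algebra $S$, the bar resolution $B_p(S)\coloneqq S^{\otimes(p+2)}$, with differential (\ref{eqn:bar}), is a free resolution of $S$ over $S\otimes S$. The map
$$\eta\colon B_p(S)\to\Omega^p_S,\qquad s_0\otimes\cdots\otimes s_{p+1}\mapsto s_0s_{p+1}\,\dd s_1\wedge\cdots\wedge\dd s_p,$$
is $S\otimes S$-linear, and $\eta b=0$ by the Leibniz rule. So it induces maps ${\rm Tor}_p^{S\otimes S}(S,S)\to\Omega_S^p$. These are natural in $S$ and thus glue to maps of sheaves $\kh^{-p}(\Delta^*\ko_\Delta)\to\Omega^p_X$. (They are isomorphisms by the Hochschild--Kostant--Rosenberg theorem, but this is not needed.) Together with (\ref{eqn:duality}) we obtain
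$$\theta_p\colon\Ext^{n-p}(\ko_\Delta,\ko_\Delta(\ell))\to H^0\bigl(X,\kh^{-p}(\Delta^*\ko_\Delta)\otimes\ko(m)\bigr)\to H^0(X,\Omega^p_X(m)).$$
As $\ell$ varies, the $\theta_p$ commute with multiplication by homogeneous elements of $A$, by the functoriality of duality.

Via pull-back, we view sections of $\Omega_X^p(m)$ as $p$-forms of weight $m$ on the punctured cone $Y\coloneqq\Spec(A)\setminus\{0\}$, which is smooth of dimension $n+1$.

\begin{lem}\label{lem:forms}
For a cycle $z=\sum a_0\otimes\cdots\otimes a_p\in C^m_p$ one has on $Y$
$$\theta_p(\varepsilon_p(z))=\sum a_0\,\dd a_1\wedge\cdots\wedge\dd a_p.$$
\end{lem}

\begin{proof}
Let $x$ be one of the coordinates and consider the graded ring $S\coloneqq A[x^{-1}]$. It suffices to check the formula over $U\coloneqq\Spec(S_0)\subset X$. The sections of $K^m$ over $U\times U$ form a complex $N$ of free $S_0\otimes S_0$-modules. Lift $\varepsilon\colon N\to S_0$ to a chain map $\varphi\colon N\to B(S_0)$. Over $U$, the morphism $\Delta^*\varepsilon$ is then $\varphi\otimes_{S_0\otimes S_0}S_0$. So the left hand side is $x^m\cdot\eta\varphi(x^{-m}z)$, where $x^{-m}z$ is a cycle in $\bar N\coloneqq N\otimes_{S_0\otimes S_0}S_0$.

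On the other hand, the inclusions
$$S_{-i_0}\otimes A_{i_0-i_1}\otimes\cdots\otimes A_{i_{p-1}-i_p}\otimes S_{i_p}\subset S^{\otimes(p+2)}$$
define a chain map $\tau\colon N\to B(S)$, and the right hand side is $x^m\cdot\eta\tau(x^{-m}z)$.

Both $\tau$ and $\varphi\colon N\to B(S_0)\subset B(S)$ lift the same map $N\to S$ to the resolution $B(S)$ of $S$. Hence $\tau-\varphi=bh+hb$ for an $S_0\otimes S_0$-linear homotopy $h$, and so $\eta\tau-\eta\varphi=\eta hb$. As $S_0\otimes S_0$ acts on $\Omega^p_S$ through $S_0$, the maps $\eta\tau$, $\eta\varphi$, and $\eta h$ all factor through $\bar N$. Therefore $\eta\tau$ and $\eta\varphi$ agree on the cycles of $\bar N$.
\end{proof}

\subsection{}
We can now evaluate the two outer maps in (\ref{eqn:les}). For $a_0,\ldots,a_n\in A$, denote by $\Jac(f,a_0,\ldots,a_n)\in A$ the class of the Jacobian determinant of $f$ and any polynomial lifts of the $a_i$.

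\begin{prop}\label{prop:kernel}
The kernel of $\rho$ is the Jacobian ideal $(\partial_0f,\ldots,\partial_{n+1}f)\subset A$.
\end{prop}

\begin{proof}
Let $\mu$ be the nowhere vanishing $(n+1)$-form on $Y$ determined by $\dd f\wedge\mu=\dd x_0\wedge\cdots\wedge\dd x_{n+1}$. It has weight $r$ and satisfies
$$\dd a_0\wedge\cdots\wedge\dd a_n=\Jac(f,a_0,\ldots,a_n)\,\mu.$$
Its contraction $\iota_e\mu$ with the Euler vector field $e=\sum x_i\partial_i$ is the usual generator of $H^0(X,\Omega^n_X(r))\cong k$. Thus $\theta_n(1)=c\,\iota_e\mu$ for some $c\in k$, and $\theta_n(g)=c\,\iota_e(g\mu)$ for all $g\in A_\ell$. As $g\mu$ is a form of top degree and of weight $m$, Cartan's formula gives $\dd\theta_n(g)=c\,m\,g\mu$. Taking the exterior derivative in Lemma \ref{lem:forms}, we find for every cycle $z=\sum a_0\otimes\cdots\otimes a_n\in C^m_n$ that
\begin{equation}\label{eqn:jac}
c\,m\,\varepsilon_n(z)=\sum\Jac(f,a_0,\ldots,a_n)\quad\text{in }A_\ell.
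\end{equation}

First take $\ell=d-1$, so that $m=n+1$ and $C^m_n=A_1^{\otimes(n+1)}$. Let $z_i$ be the alternating sum over all orderings of $x_0\otimes\cdots\otimes\widehat{x_i}\otimes\cdots\otimes x_{n+1}$. Each term of (\ref{eqn:hoch}) annihilates $z_i$, so it is a cycle, and (\ref{eqn:jac}) reads
$$c\,(n+1)\,\varepsilon_n(z_i)=\pm(n+1)!\,\partial_if.$$
Since $\partial_if\neq0$ in $A_{d-1}$, this shows that $c\neq0$ and, by (\ref{eqn:les}), that $\rho(\partial_if)=0$. So the ideal $\ker(\rho)$ contains the Jacobian ideal.

Conversely, by (\ref{eqn:les}) every element of $\ker(\rho_\ell)$ is of the form $\varepsilon_n(z)$. As $cm\neq0$, expanding the determinants in (\ref{eqn:jac}) along the row $(\partial_0f,\ldots,\partial_{n+1}f)$ shows that it lies in the Jacobian ideal.
\end{proof}

\begin{prop}\label{prop:one}
For $d\geq3$ the map $\rho_1\colon A_1\to L_1$ is surjective.
\end{prop}

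\begin{proof}
Here $m=n+3-d$, and by (\ref{eqn:les}) we have to show that $\varepsilon_{n-1}$ is injective. For $d\geq4$ this is clear, as $C^m_{n-1}=0$.

Let $d=3$, so that $m=n\geq2$, and let $z\in C^n_{n-1}=A_1^{\otimes n}$ be a cycle. The terms of (\ref{eqn:hoch}) lie in different summands, so each of them annihilates $z$. Since $A_2={\rm Sym}^2A_1$, the tensor $z$ is alternating and hence determined by its image $\xi\in\bigwedge^nA_1$. View $\xi$ as an $n$-form with constant coefficients on $\mathbb{A}^{n+2}$. By Lemma \ref{lem:forms}, its restriction to $Y$ is $\dd\theta_{n-1}(\varepsilon_{n-1}(z))$.

Suppose $\varepsilon_{n-1}(z)=0$. Then $\xi$ restricts to zero on $Y$, that is, the coefficients of
$$\dd f\wedge\xi=\sum\partial_if\cdot\dd x_i\wedge\xi$$
vanish on $Y$. Being of degree $d-1$, they vanish identically. The linear independence of the $\partial_if$ gives $\dd x_i\wedge\xi=0$ for all $i$. As $\xi$ is not of top degree, $\xi=0$ and so $z=0$.
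\end{proof}

Theorem \ref{thm:main} follows.

\begin{cor}\label{cor:main}
For $2\leq d\leq n+1$ the homomorphism $\rho$ induces an isomorphism of graded rings $\pi\colon J(X)\xrightarrow{\ \sim\ }\HH^*(\ka_X,(1))$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:kernel}, $\rho$ embeds $J(X)$ into $\bigoplus L_\ell$, and hence into $L(X)$, because $J(X)$ vanishes in degrees $>\sigma$. The image is the subalgebra generated by $\rho_1(A_1)$. For $d\geq3$ this is $\HH^*(\ka_X,(1))$ by Proposition \ref{prop:one}. For $d=2$ one has $\sigma=0$, so $L(X)$ vanishes in degree one and both subalgebras are $k\cdot1$.
\end{proof}

\section{Further remarks}
For matrix factorizations, the vanishing of $\partial_if$ comes from the homotopy obtained by differentiating the factorization, see \cite{Dyck}. The cycle $z_i$ plays this role in $\Db(X\times X)$: up to a scalar, it is a lift of $\partial_if\colon\ko_\Delta\to\ko_\Delta(d-1)$ to the complex of line bundles $K^{n+1}\otimes\ko(d-1,0)$.

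The approach via \cite{BFK} gives more than Theorem \ref{thm:main}, for it determines the spaces $L_\ell$ themselves. Over $\mathbb{C}$, they differ from $J_\ell(X)$ only when $n$ is even and $\ell=\sigma/2$, where there are $d-1$ further classes, cf.\ \cite{LZ}. In our terms these classes form the kernel of $\varepsilon_{n-1}$ in (\ref{eqn:les}), which we had to compute only for $\ell=1$.

Huybrechts and Rennemo combine their theorem with the Mather--Yau theorem \cite[Prop.\ 1.1]{Don} to recover $X$ from the pair $(\ka_X,(1))$, and then with the derived Torelli theorem for K3 surfaces to reprove Voisin's global Torelli theorem for cubic fourfolds. Since $\pi$ is the same map as theirs, Corollary \ref{cor:main} can be inserted into these applications, whose remaining steps are unchanged.

\end{document}
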